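\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ent}{\mathbf{H}}
\newcommand{\tit}{\textit}
\newcommand{\ul}{\underline}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\title{Special Subgroups of Small Index in the Virtual Cactus Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pure virtual cactus group is a convex cocompact subgroup of a right-angled Coxeter group. We also show that the smallest special cover of its standard cube complex has degree between $(n!)^{1+\ln 2-o(1)}$ and $(n!)^{2+o(1)}$, and that the exponent $2$ is exact for abelian covers. The previous upper bound was $2^{2^n-n-1}$.
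\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cactus groups and their cube complexes}

The moduli space of real stable curves of genus $0$ with $n+1$ marked points carries a nonpositively curved (NPC) cubulation, studied by Davis--Januszkiewicz--Scott~\cite{DJS03}. Its fundamental group is the pure cactus group. Ilin--Kamnitzer--Li--Przytycki--Rybnikov introduced an additive analogue of this space, the moduli space of cactus flower curves. Its real locus is an NPC cube complex $\widehat D_n$ and gives rise to the virtual cactus group~\cite{IKLPR23}.

Let $n\geq2$ and $[n]=\{1,\dots,n\}$. For an interval $I\subseteq[n]$ with at least two elements, let $w_I\in S_n$ be the reversal of $I$. The \tit{cactus group} $C_n$ has a generator $\sigma_I$ for each such interval, with relations
\begin{enumerate}
\item $\sigma_I^2=1$,
\item $\sigma_I\sigma_J=\sigma_J\sigma_I$ when $I\cap J=\varnothing$,
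\item $\sigma_I\sigma_J=\sigma_{w_I(J)}\sigma_I$ when $J\subset I$.
\end{enumerate}
To obtain the \tit{virtual cactus group} $vC_n$ from $C_n*S_n$, impose $w\sigma_Iw^{-1}=\sigma_{w(I)}$ whenever $w\in S_n$ acts on $I$ by a translation. The assignment $\sigma_I\mapsto w_I$ defines a map $C_n\to S_n$ and a retraction $vC_n\to S_n$. Their kernels are the \tit{pure} groups $PC_n$ and $PvC_n$, and $PvC_n\cong\pi_1(\widehat D_n)$.

Following Genevois, we call an NPC cube complex \tit{conspicial} if its hyperplanes do not self-intersect, self-osculate or inter-osculate. We call it \tit{special} if, in addition, its hyperplanes are two-sided. These conditions come from Haglund--Wise~\cite{HW08}. Mostovoy embedded $PC_n$ in a right-angled Coxeter group~\cite{Mos19}, and Genevois proved that its standard cubical action is conspicial~\cite{Gen22}. The complex $\widehat D_n$ is not conspicial. Dhanauta proved that it has a special cover of degree $2^{2^n-n-1}$, and deduced that $vC_n$ is virtually compact special and linear over $\Z$~\cite{Dha25}. That cover is \tit{abelian}, meaning regular with abelian deck group.

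Our first result is that, after a change of cube complex, a cover is needed only for two-sidedness.

\begin{theorem}\label{thm:model}
The complex $\widehat D_n$ is homotopy equivalent to a compact conspicial cube complex $Y_n$, which has a special cover of degree at most $n^n$. The group $PvC_n$ is a convex cocompact subgroup of a right-angled Coxeter group $W_n$ with $\nu_n=2^n-n-1+\binom{n+1}{3}$ generators.
\end{theorem}

\begin{corollary}\label{cor:index}
The least index of a subgroup of $vC_n$ that is the fundamental group of a compact conspicial cube complex is exactly $n!$. For compact special cube complexes, the least index lies between $n!$ and $n!\,n^n$. For $n\geq3$ there are embeddings $vC_n\hookrightarrow W_n\rtimes S_n\hookrightarrow GL_{\nu_n}(\Z)$.
\end{corollary}

For $n\geq 3$, no complex with fundamental group $PvC_n$ is special (Remark~\ref{rem:notspecial}). Our second result concerns covers of $\widehat D_n$ itself. Let $d_n$ be the least degree of a special cover of $\widehat D_n$, and $d_n^{\mathrm{ab}}$ the least degree of an abelian one.

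\begin{theorem}\label{thm:degree}
The following bounds hold.
\begin{enumerate}
\item $d_n\leq d_n^{\mathrm{ab}}\leq n^n(n+1)^{n-1}$.
\item $\log_2 d_n\geq(1+\ln2)\,n\log_2n-O(n\log\log n)$.
\item $\log_2 d_n^{\mathrm{ab}}\geq2n\log_2n-O(n\log\log n)$.
\end{enumerate}
In particular, $\log d_n=\Theta(n\log n)$ and $d_n^{\mathrm{ab}}=(n!)^{2+o(1)}$.
\end{theorem}

We do not determine whether non-abelian covers can achieve an exponent smaller than~$2$.

To construct $Y_n$, we replace the only vertex of $\widehat D_n$ by a cube whose coordinates are the cyclic orders of triples in $\{0,\dots,n\}$. To construct the cover in Theorem~\ref{thm:degree}, we record the displacement of each strand modulo $n+1$. In both cases we obtain two-sidedness by cutting and regluing along hyperplanes as in~\cite{Dha25}, but we treat many hyperplanes at once, using a colouring of Gaster--Greene--Vlamis~\cite{GGV18}. The lower bounds come from comparing orbits of pure cactus subgroups on the vertices of a cover.

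The colouring was designed for the \tit{total Kneser graph} $KG(n)$. Its vertices are the partitions of $[n]$ into two non-empty parts, and two distinct partitions are adjacent if a part of one lies in a part of the other. Theorems 2.3 and 2.5 of~\cite{GGV18} place its chromatic number asymptotically between $n\ln n$ and $n\log_2n$. The proof of Theorem~\ref{thm:degree}(3) closes this gap.

\begin{corollary}\label{cor:kneser}
The chromatic number of $KG(n)$ is $n\log_2n+O(n\log\log n)$.
\end{corollary}

\section{Definitions}

\subsection{Special and conspicial cube complexes}

We use the conventions of~\cite[Section~2.1]{Dha25}. Thus an NPC cube complex is conspicial exactly when the following hold.
\begin{itemize}
\item[(C1)] Distinct oriented 1-cubes with a common origin are dual to distinct hyperplanes.
\item[(C2)] If two oriented 1-cubes with a common origin are dual to distinct intersecting hyperplanes, then they span a corner of a 2-cube.
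\end{itemize}
A hyperplane is \tit{two-sided} if its dual 1-cubes can be oriented so that opposite sides of any 2-cube point in the same direction. The fundamental group of a special cube complex embeds in a right-angled Artin group~\cite{HW08}.

The Cayley graph of a right-angled Coxeter group is the 1-skeleton of a CAT(0) cube complex, its \tit{Davis complex}. A subgroup is \tit{convex cocompact} if it acts cocompactly on a non-empty convex subcomplex.

\subsection{Ordered subsets and the complex $\widehat D_n$}

Let $L$ be the set of subsets of $[n]$ with at least two elements. If $A$ is an ordered subset of $[n]$, its underlying set $\ul A$ is its \tit{type}, and $A^r$ is its reverse. We say $B$ is an \tit{interval} of $A$ if $A$ is a concatenation $CBD$, where $C$ and $D$ may be empty. Two ordered subsets are \tit{compatible} if they are disjoint or one is an interval of the other. In that case, $B\cdot A$ denotes the result of reversing the entries of $A$ that lie in $\ul B$. For example, $A\cdot A=A^r$.

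In~\cite[Section~8]{IKLPR23} and~\cite[Section~2.2]{Dha25}, the corners of cubes of $\widehat D_n$ are labelled by planar forests, up to permuting the trees. Reading the leaves above each internal edge identifies such a forest with a set of pairwise compatible ordered subsets with types in $L$. In these terms $\widehat D_n$ has the following description.
\begin{itemize}
\item[(D1)] There is one 0-cube, and one oriented 1-cube $s_A$ for each $A$ with $\ul A\in L$. The reverse of $s_A$ is $s_{A^r}$.
\item[(D2)] The corners of $k$-cubes correspond bijectively to the sets $\{A_1,\dots,A_k\}$ of $k$ pairwise compatible such subsets. The corner of the same cube at the other end of $s_{A_i}$ is $\{A_i\cdot A_1,\dots,A_i\cdot A_k\}$.
\end{itemize}
Hence $PvC_n=\pi_1(\widehat D_n)$ is generated by the $s_A$, with relations $s_As_{A^r}=1$ and
\begin{equation}\label{eq:relation}
s_A\,s_{A\cdot B}=s_B\,s_{B\cdot A}\qquad\text{for compatible }A,B.
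\end{equation}
For $S\subseteq[n]$, counting the generators of type $S$ modulo $2$ defines a homomorphism $\omega_S\colon PvC_n\to\Z/2\Z$.

The group $S_n$ acts on $\widehat D_n$ by relabelling, and $vC_n$ is the $S_n$-equivariant fundamental group~\cite[Theorems 1.1 and 11.2]{IKLPR23}. That is, it consists of the pairs formed by an element of $S_n$ and a lift of that element to the universal cover.

All our covers are connected. A cover of $\widehat D_n$ is determined by the right action of $PvC_n$ on its set $V$ of 0-cubes. Write $(v,A)$ for the lift of $s_A$ with origin $v\in V$. For $B$ compatible with $A$, we call
\[
(v,A)\longmapsto(vs_B,\,B\cdot A)
\]
a \tit{move}. If $B=A$, the move is a \tit{reversal}: it changes the orientation of the 1-cube. Otherwise it carries the 1-cube to the opposite side of a 2-cube, keeping its direction. So two oriented 1-cubes are dual to the same hyperplane if and only if a sequence of moves joins them. In particular, each hyperplane has a type. The hyperplanes are two-sided if and only if every closed sequence of moves contains an even number of reversals.

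\subsection{A colouring of the types}

The next lemma is the colouring of~\cite[Theorem~2.5]{GGV18}. We include the short proof.

\begin{lemma}\label{lemma:colour}
There is a set $\mathcal K$ with $2^{|\mathcal K|}\leq n^n$ and a map $\kappa\colon L\to\mathcal K$ that takes different values on any two distinct sets that are nested or disjoint.
\end{lemma}

\begin{proof}
Let $\mathcal K=\{1,\dots,\lfloor\log_2n\rfloor\}\times[n]$. If $2^j\leq|S|<2^{j+1}$, put $\kappa(S)=(j,x)$, where $x$ is the $(2^{j+1}-|S|)$-th smallest element of $S$. Disjoint sets select different elements. If $S'\subsetneq S$ have the same $j$, then $2^{j+1}-|S'|>2^{j+1}-|S|$, so $S'$ selects a larger element than $S$ does.
\end{proof}

Let $e_S\in(\Z/2\Z)^{\mathcal K}$ be the basis vector indexed by $\kappa(S)$.

\section{Conspicial Model for $\widehat D_n$}

Let $\T$ be the set of three-element subsets, or \tit{triples}, of $\{0,1,\dots,n\}$. For $S\in L$, let
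\[
\T(S)=\{T\in\T : |T\cap S|\geq2\}.
\]
If $S$ and $S'$ are disjoint, then so are $\T(S)$ and $\T(S')$. An ordering $A$ of $S$ gives each $T\in\T(S)$ a cyclic order $\epsilon_A(T)$: list the elements of $T\cap S$ as they occur in $A$, followed by the remaining element of $T$, if there is one.

\begin{lemma}\label{lemma:triples}
Let $A,B$ be ordered subsets with types in $L$.
\begin{enumerate}
\item Suppose $\ul B\subseteq\ul A$. Then $\epsilon_A$ and $\epsilon_B$ agree on $\T(\ul B)$ if and only if $B$ is an interval of $A$.
\item Suppose $A,B$ are compatible. Then $\epsilon_{B\cdot A}$ and $\epsilon_A$ differ exactly on $\T(\ul A)\cap\T(\ul B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Agreement on the triples $\{a,b,0\}$ with $a,b\in\ul B$ says that $A$ induces the order $B$ on $\ul B$. Assume this, so that there is also agreement on triples inside $\ul B$. For $a,b\in\ul B$ and $c\notin\ul B$, the two cyclic orders of $\{a,b,c\}$ differ exactly when $c$ occurs between $a$ and $b$ in $A$. The claim follows.

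(2) The disjoint case is immediate. The case where $A$ is an interval of $B$ holds because $\epsilon_{A^r}$ is everywhere opposite to $\epsilon_A$. Suppose $B$ is an interval of $A$. By (1), $\epsilon_A$ and $\epsilon_{B\cdot A}$ restrict on $\T(\ul B)$ to $\epsilon_B$ and $\epsilon_{B^r}$, which are opposite. Any other triple has at most one element in $\ul B$, so reversing $B$ does not change its order.
\end{proof}

Let $\Gamma_n$ be the simple graph with vertices $t_S$ for $S\in L$ and $z_T$ for $T\in\T$, and with edges joining
\begin{itemize}
\item $t_S$ and $t_{S'}$ when $S,S'$ are nested or disjoint,
\item $t_S$ and $z_T$ when $T\notin\T(S)$,
\item $z_T$ and $z_{T'}$ for all $T\neq T'$.
\end{itemize}
Let $W_n$ be the right-angled Coxeter group generated by these vertices, with adjacent vertices commuting. The $t_S$ generate the group used for $PC_n$ in~\cite{Mos19,Gen22}.

A \tit{state} $y$ is an arbitrary choice of a cyclic order on each triple. Every $z_T$ is \tit{available} at $y$, and $yz_T$ is the state obtained by reversing the order of $T$. The generator $t_S$ is \tit{available} at $y$ if the restriction of $y$ to $\T(S)$ is $\epsilon_A$ for some ordering $A$ of $S$. This ordering is unique, and we denote it by $A(y,S)$. In this case $yt_S$ is obtained by reversing all the triples in $\T(S)$.

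Suppose $t_S,t_{S'}$ are equal or adjacent, and both are available at $y$. By Lemma~\ref{lemma:triples}, the orderings $A(y,S)$ and $A(y,S')$ are compatible, $t_S$ is available at $yt_{S'}$, and
\begin{equation}\label{eq:transport}
A(yt_{S'},S)=A(y,S')\cdot A(y,S).
\end{equation}
Applying a $z_T$ adjacent to $t_S$ affects neither the availability of $t_S$ nor $A(y,S)$. Therefore, if $\Delta$ is a clique of generators available at $y$, then applying members of $\Delta$ keeps all of $\Delta$ available, and produces an orbit of $(\Z/2\Z)^\Delta$.

This orbit is free. Indeed, a non-empty product of distinct $z_T$ changes the state. If a product of distinct members of $\Delta$ involves some $t_S$, take $S$ maximal. Choose $a,b\in S$ that do not lie together in any smaller set occurring in the product. Then $\{0,a,b\}$ is reversed exactly once.

\begin{definition}
The cube complex $Y_n$ has the states as its 0-cubes. For each clique $\Delta$, and each $(\Z/2\Z)^\Delta$-orbit of states at which $\Delta$ is available, it has one $|\Delta|$-cube. The faces of this cube are given by the subsets of $\Delta$ and their orbits. Each 1-cube is \tit{labelled} by its generator.
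\end{definition}

\begin{lemma}\label{lemma:conspicial}
The complex $Y_n$ is compact and conspicial, and has a special cover of degree at most $n^n$.
\end{lemma}

\begin{proof}
The complex is finite, and the $z_T$ connect all its 0-cubes. The link of $y$ is the flag complex on the subgraph of $\Gamma_n$ induced by the generators available at $y$. So $Y_n$ is NPC. All 1-cubes dual to a hyperplane have the same label, and distinct oriented 1-cubes with a common origin have distinct labels. This gives (C1). Intersecting hyperplanes have adjacent labels, which gives (C2). The same argument applies to every cover of $Y_n$.

Take a component of the cover with 0-cubes $(y,u)$, $u\in(\Z/2\Z)^{\mathcal K}$, in which $t_S$ adds $e_S$ to $u$ and $z_T$ fixes $u$. Orient each 1-cube labelled $t_S$ towards the endpoint at which the $\kappa(S)$-coordinate of $u$ is $1$. Orient each 1-cube labelled $z_T$ towards a fixed cyclic order of $T$. In both cases, no adjacent generator changes the coordinate used, by Lemma~\ref{lemma:colour} and the definition of $\Gamma_n$. So all hyperplanes of this cover are two-sided.
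\end{proof}

The group $S_n$ acts on $\{0,\dots,n\}$ fixing $0$, and hence on $\Gamma_n$, $W_n$ and $Y_n$.

\begin{lemma}\label{lemma:equivalence}
There is an $S_n$-equivariant map $f\colon Y_n\to\widehat D_n$ that is a homotopy equivalence.
\end{lemma}

\begin{proof}
A cube of $Y_n$ containing $y$ is the product of a cube with labels $t_{S_1},\dots,t_{S_k}$ and a cube with labels of the form $z_T$. Project it to the first factor, and map that factor onto the cube of $\widehat D_n$ with corner $\{A(y,S_1),\dots,A(y,S_k)\}$. By~\eqref{eq:transport} and (D2), this is independent of the choice of $y$ in the cube and is compatible with faces. It defines an equivariant map $f$.

Fix a cube of $\widehat D_n$ and one of its corners $\{A_1,\dots,A_k\}$, and put $S_i=\ul{A_i}$. By Lemma~\ref{lemma:triples}(1), the $\epsilon_{A_i}$ agree wherever two of them are defined. The states extending all of them are therefore given by free choices on $\T'=\T\setminus\bigcup_i\T(S_i)$. They lie in a single cube with labels $t_{S_1},\dots,t_{S_k}$ and $z_T$ for $T\in\T'$. Every cube of $Y_n$ that maps onto our fixed cube is a face of this one. Hence the preimage of an interior point of the fixed cube is a cube of dimension $|\T'|$.

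A surjection between finite connected polyhedra whose point preimages are contractible polyhedra induces isomorphisms on all homotopy groups~\cite{Sma57}. So $f$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model} and Corollary~\ref{cor:index}]
Lemmas~\ref{lemma:conspicial} and~\ref{lemma:equivalence} give the first sentence of the theorem. Reading labels along paths from a base point maps the universal cover $\widetilde Y_n$ to the Davis complex of $W_n$. Each link is embedded as a full subcomplex. The map is thus a local isometry of CAT(0) cube complexes, and so an embedding with convex image~\cite[Section~2.2]{HW08}.

By Lemma~\ref{lemma:equivalence}, $vC_n$ is the $S_n$-equivariant fundamental group of $Y_n$. A lift of $\sigma\in S_n$ to $\widetilde Y_n$ permutes the labels by $\sigma$. It is therefore the restriction of the map $u\mapsto w\sigma(u)$ for a unique $w\in W_n$. This embeds $vC_n$ in $W_n\rtimes S_n$. The subgroup $PvC_n$ lands in $W_n$ and acts cocompactly on $\widetilde Y_n$, which proves the theorem.

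Fundamental groups of compact NPC cube complexes are torsion-free. A torsion-free subgroup of $vC_n$ meets $S_n$ trivially, so it has index at least $n!$. The upper bounds on the indices follow from the theorem.

Finally, the Tits representation of $W_n$ on $\Z^{\nu_n}$ extends to $W_n\rtimes S_n$, with $S_n$ permuting the simple roots. If $(w,\sigma)$ acts trivially, then $w$ sends every simple root to a positive root, so $w=1$ by~\cite[Section~5.4]{Hum90}. For $n\geq3$ the action of $S_n$ on $\Gamma_n$ is faithful, so $\sigma=1$ as well.
\end{proof}

\begin{rem}\label{rem:notspecial}
For $n\geq3$, the group $PvC_n$ does not embed in a right-angled Artin group. Put $a=s_{(1,2)}$, $b=s_{(1,3)}$ and $c=s_{(2,3)}$. Three applications of~\eqref{eq:relation} give $s_{(1,2,3)}=abc\,s_{(3,2,1)}\,cba$. So $g=abc\,s_{(3,2,1)}$ satisfies
\[
g^2=abca^{-1}b^{-1}c^{-1}=[ab,cb],
\]
and $g\neq1$ because $\omega_{\{1,2,3\}}(g)=1$. In a right-angled Artin group, such a $g$ would lie in the commutator subgroup and have stable commutator length at most $1/4$. Heuer proved that every non-trivial element of that subgroup has stable commutator length at least $1/2$~\cite{Heu19}. This obstruction to embedding goes back to Crisp--Wiest~\cite{CW04}.
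\end{rem}

\section{Small Special Cover for $\widehat D_n$}

For $A=(a_1,\dots,a_k)$, let $\pos_A\in(\Z/(n+1)\Z)^n$ have entry $i$ in coordinate $a_i$, and $0$ in the coordinates outside $\ul A$. Put $p_A=\pos_{A^r}-\pos_A$. If $B$ is an interval of $A$, then
\begin{equation}\label{eq:pos}
\pos_{B\cdot A}=\pos_A+p_B.
\end{equation}
In that case $p_A+p_{B^r}$ and $p_B+p_{B\cdot A}$ both equal $\pos_{(B\cdot A)^r}-\pos_A$. Since also $p_{A^r}=-p_A$, the assignment $s_A\mapsto p_A$ respects the relations of $PvC_n$.

\begin{definition}
Let $M'_n$ be the cover of $\widehat D_n$ associated with the kernel of
\[
PvC_n\to(\Z/(n+1)\Z)^n\times(\Z/2\Z)^{\mathcal K},\qquad s_A\mapsto(p_A,e_{\ul A}).
\]
We identify its 0-cubes with the elements $v=(p,u)$ of the image.
\end{definition}

The coordinates of each $p_A$ sum to zero, so the degree of $M'_n$ is at most $(n+1)^{n-1}n^n$. The next lemma therefore proves Theorem~\ref{thm:degree}(1).

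\begin{lemma}
The complex $M'_n$ is special.
\end{lemma}

\begin{proof}
It is NPC because $\widehat D_n$ is. By Lemma~\ref{lemma:colour}, a move applied to a 1-cube of type $S$ changes the $\kappa(S)$-coordinate of $u$ if and only if it is a reversal. So the hyperplanes are two-sided.

For $v=(p,u)$, let $q(v,A)$ be the restriction of $p-\pos_A$ to $\ul A$, taken modulo constant functions. We claim that the move $(v,A)\mapsto(vs_B,B\cdot A)$ preserves $q$. This is clear if $B$ is disjoint from $A$, and follows from~\eqref{eq:pos} if $B$ is an interval of $A$. If $A$ is an interval of $B$, it holds because $p_B-p_A$ is constant on $\ul A$. Thus $q$ depends only on the dual hyperplane.

Next, for $\ul B\subseteq\ul A$ we have
\begin{equation}\label{eq:detect}
q(v,A)|_{\ul B}=q(v,B)\iff B\text{ is an interval of }A.
\end{equation}
Indeed, the left side says that $\pos_A-\pos_B$ is constant on $\ul B$. Equivalently, from each entry of $B$ to the next, the position in $A$ changes by $1$ modulo $n+1$. This change is an integer between $-(n-1)$ and $n-1$, so it is congruent to $1$ only if it equals $1$.

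Taking $\ul B=\ul A$ in~\eqref{eq:detect} gives (C1). For (C2), consider two intersecting hyperplanes. Their types are disjoint or nested. If they are disjoint, any two orderings of them are compatible. If they are nested, then~\eqref{eq:detect}, applied at a corner where the hyperplanes cross, shows that their invariants agree on the smaller type. By~\eqref{eq:detect} again, any two dual oriented 1-cubes with a common origin have compatible orderings. In both cases (D2) provides the required 2-cube.
\end{proof}

\section{Lower Bound for Special Covers}

Fix a finite special cover of $\widehat D_n$ with set of 0-cubes $V$.

For an ordered subset $A$, consider the sequences $A=A_0,A_1,\dots,A_m=A$ with $A_i=B_i\cdot A_{i-1}$, where $B_i$ is an interval of $A_{i-1}$ with at least two entries. The products $s_{B_1}\cdots s_{B_m}$ form a subgroup $P_A\leq PvC_n$, the image of the pure cactus group on the strands of $A$. Put $P_A^+=P_A\cap\ker\omega_{\ul A}$.

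If $B$ is a proper interval of $A$, then $P_B\leq P_A^+$. If $A$ and $B$ are disjoint, then $P_A$ and $P_B$ commute. Any two orderings of a set are joined by reversals of intervals of length two, so reordering $A$ conjugates the pair $(P_A,P_A^+)$. If $|A|\geq3$, then reversing $A$ and restoring it by such short reversals gives an element outside $P_A^+$. Hence $[P_A:P_A^+]=2$ in that case.

\begin{lemma}\label{lemma:orbits}
Let $v\in V$.
\begin{enumerate}
\item If $A,R$ are disjoint ordered subsets and $|A|\geq3$, then $|vP_AP_R|=2\,|vP_A^+P_R|$.
\item If $|A|=n$, then $|V|\geq n!\,|vP_A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element $g\in P_AP_R$ fixing $v$ gives a closed sequence of moves starting at $(v,A)$. The parity of its number of reversals is $\omega_{\ul A}(g)$, which vanishes by two-sidedness. So the stabilizer of $v$ in $P_AP_R$ lies in the index two subgroup $P_A^+P_R$.

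(2) For each ordering $A'$ of $[n]$, choose a sequence of interval reversals taking $A$ to $A'$, and let $g_{A'}$ be the corresponding product of generators. The pairs $(v'g_{A'},A')$ with $v'\in vP_A$ are $n!\,|vP_A|$ distinct oriented 1-cubes dual to one hyperplane. By (C1), their origins are distinct.
\end{proof}

It remains to find a large orbit. Let $v$ be uniformly distributed in $V$. For a subgroup $G\leq PvC_n$, regard the orbit $vG$ as a random variable. Writing $\ent$ for Shannon entropy in bits, put
\[
\rho(G)=\E\log_2|vG|=\log_2|V|-\ent(vG),\qquad\delta(G,G')=\ent(vG'\mid vG).
\]
Conditional entropy satisfies the triangle inequality, and hence so does $\delta$. Enlarging $G'$ cannot increase $\delta(G,G')$. If $G,G'\leq G''$, then $vG''$ is a function of each of $vG$ and $vG'$, so
\begin{equation}\label{eq:entropy}
\delta(G,G')\leq\ent(vG'\mid vG'')=\rho(G'')-\rho(G').
\end{equation}
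Equality holds if $G'$ is normal in $G''$ and $G''=GG'$. Indeed, $G$ then permutes the $G'$-orbits in $vG''$ transitively, so given $vG$, the orbit $vG'$ is uniformly distributed among them.

For $k+s\leq n$, let $r(k,s)\geq0$ be the average of $\rho(P_AP_R)-\rho(P_R)$ over all pairs of disjoint ordered subsets with $|A|=k$ and $|R|=s$. The next inequality is in the spirit of Han's inequality for entropy. We prove it by sliding an interval until it is disjoint from its starting position.

\begin{lemma}\label{lemma:slide}
If $k\geq2$ and $s+2k\leq n$, then
\[
r(k+1,s)\geq r(k,s)+1+\frac{r(k,s+k)}{k}.
\]
\end{lemma}

\begin{proof}
Choose disjoint ordered subsets $(a_1,\dots,a_{2k})$ and $R$, with $|R|=s$, uniformly at random. For $0\leq i\leq k$, put $A_i=(a_{i+1},\dots,a_{i+k})$ and $G_i=P_{A_i}P_R$. For $1\leq i\leq k$, put $B_i=(a_i,\dots,a_{i+k})$. Both $G_{i-1}$ and $G_i$ lie in $P_{B_i}^+P_R$. By~\eqref{eq:entropy} and Lemma~\ref{lemma:orbits}(1),
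\[
\delta(G_{i-1},G_i)\leq\rho(P_{B_i}P_R)-1-\rho(G_i).
\]
Summing over $i$ and averaging gives
\[
\E\,\delta(G_0,G_k)\leq k\bigl(r(k+1,s)-1-r(k,s)\bigr).
\]
Now let $R'$ be the concatenation $A_kR$. Then $G_k\leq P_{R'}$, and $P_{R'}$ is normal in $G_0P_{R'}=P_{A_0}P_{R'}$. By the equality case of~\eqref{eq:entropy},
\[
\delta(G_0,G_k)\geq\delta(G_0,P_{R'})=\rho(P_{A_0}P_{R'})-\rho(P_{R'}).
\]
The average of the right side is $r(k,s+k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(2)]
Put $\alpha_k=\sum_{j=3}^k1/j$, so that $k\alpha_k=\sum_{j=2}^{k-1}(1+\alpha_j)$ for $k\geq2$. Fix an integer $K\geq2$. We claim that for every integer $h\geq0$,
\begin{equation}\label{eq:induction}
r(k,s)\geq k(\alpha_k-k2^{-h})\qquad\text{if }2\leq k\leq K\text{ and }s+(h+1)K\leq n.
\end{equation}
For $h=0$ the right side is negative. Assume the claim for $h$, and let $s+(h+2)K\leq n$. Lemma~\ref{lemma:slide} gives
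\[
r(k,s)\geq\sum_{j=2}^{k-1}\Bigl(1+\frac{r(j,s+j)}{j}\Bigr)\geq\sum_{j=2}^{k-1}\bigl(1+\alpha_j-j2^{-h}\bigr)\geq k\alpha_k-k^22^{-h-1}.
\]
This proves~\eqref{eq:induction}.

For large $n$, take $h=\lceil\log_2n\rceil$, $K=\lfloor n/h^2\rfloor$ and $m=\lfloor n/K\rfloor-h$. Let $\bar\rho(s)$ be the average of $\rho(P_R)$ over ordered subsets of size $s$. This function is nondecreasing. Since $P_AP_R\leq P_{AR}$, it satisfies $\bar\rho(s+K)\geq\bar\rho(s)+r(K,s)$. Applying~\eqref{eq:induction} with $s=0,K,\dots,(m-1)K$, we get
\[
\bar\rho(n)\geq mK(\alpha_K-1)=n\ln n-O(n\log\log n).
\]
Here we used $mK=n-O(n/\log n)$ and $\alpha_K=\ln n-O(\log\log n)$. Some orbit $vP_A$ with $|A|=n$ has size at least $2^{\bar\rho(n)}$. By Lemma~\ref{lemma:orbits}(2), $\log_2|V|\geq\log_2n!+\bar\rho(n)$, which gives the bound.
\end{proof}

\section{Sharp Bound for Abelian Covers}

For an abelian cover we can pass to the $2$-primary part of the deck group. There the logarithms of all indices are integers, and rounding improves $n\ln n$ to $n\log_2n$.

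For subgroups $G,G'$ of a finite abelian $2$-group, put $\ell(G)=\log_2|G|$ and $\delta(G,G')=\log_2[G:G\cap G']$. This is the $\delta$ of the previous section for the regular action. It satisfies the triangle inequality, is nondecreasing in $G$, and obeys
\begin{equation}\label{eq:meet}
\delta\Bigl(\bigcap_iG_i,\bigcap_iG_i'\Bigr)\leq\sum_i\delta(G_i,G_i').
\end{equation}
We abbreviate $U\setminus\{x\}$ to $U-x$.

\begin{definition}
A \tit{system} on a finite set $N$ is a family $(F_U)_{U\subseteq N}$ of subgroups of a finite abelian $2$-group, nondecreasing in $U$ and with $F_\varnothing=0$, such that
\begin{equation}\label{eq:system}
F_U\not\subseteq F_U^++F_{N\setminus U}\quad\text{whenever }|U|\geq3,\qquad\text{where }F_U^+=\sum_{x\in U}F_{U-x}.
\end{equation}
For non-empty $\Omega\subseteq N$, put $Z_\Omega=\bigcap_{x\in\Omega}F_{\Omega-x}$.
\end{definition}

The group $Z_\Omega$ is the kernel of the map
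\[
\pi=(\pi_x)_{x\in\Omega}\colon F_\Omega\to\bigoplus_{x\in\Omega}F_\Omega/F_{\Omega-x}.
\]
For $U\subseteq\Omega$, the image $\pi(F_U)$ is supported on the coordinates in $U$. We first find a large $\Omega$ for which $\pi$ loses little information, and then argue with these coordinates.

\begin{lemma}\label{lemma:local}
Let $(F_U)$ be a system on $N$. Let $h\geq1$ be an integer, and let $w$ be a positive multiple of $2^h$ with $2^h+hw\leq|N|$. Then some $\Omega\subseteq N$ of size $2^h$ satisfies
\[
\delta(Z_\Omega,F_{N\setminus\Omega})\leq\ell(F_N)\,|\Omega|^2/w^2.
\]
\end{lemma}

\begin{proof}
Write $E(T)=F_{N\setminus T}$, which is nonincreasing in $T$. Order $N$ uniformly at random. Let $\Omega$ consist of the first $2^h$ elements, and let $R_1,\dots,R_h$ be the next $h$ blocks of size $w$. Put $R_{>j}=R_{j+1}\cup\dots\cup R_h$. For $0\leq j\leq h$, let $\mathcal P_j$ be the partition of $\Omega$ into consecutive blocks of size $2^j$, and let
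\[
X_j=\bigcap_{T\in\mathcal P_j}E(T\cup R_{>j}).
\]
Then $Z_\Omega\leq X_0$ and $X_h=F_{N\setminus\Omega}$, so $\delta(Z_\Omega,F_{N\setminus\Omega})\leq\sum_{j=1}^h\delta(X_{j-1},X_j)$. By~\eqref{eq:meet}, the $j$-th term is at most the sum over $T\in\mathcal P_j$ of
\begin{equation}\label{eq:term}
\delta\bigl(E(T_1\cup R_{>j-1})\cap E(T_2\cup R_{>j-1}),\ E(T\cup R_{>j})\bigr),
\end{equation}
where $T_1,T_2$ are the two halves of $T$.

To estimate~\eqref{eq:term}, cut $R_j$ into consecutive blocks $T_3,\dots,T_m$ of size $2^{j-1}$, where $m=2+w/2^{j-1}$. For each two-element subset $\{a,b\}$ of $[m]$, put $J_{ab}=E(T_a\cup T_b\cup R_{>j})$. Let $J'_{ab}$ be the intersection of the $J_{cd}$ with $\{c,d\}\neq\{a,b\}$. Every pair other than $\{1,2\}$ omits $1$ or $2$. So the first argument in~\eqref{eq:term} lies in $J'_{12}$, and~\eqref{eq:term} is at most $\delta(J'_{12},J_{12})$.

Starting from $F_N$, intersect with the groups $J_{ab}$ one at a time. The step for $\{a,b\}$ lowers $\ell$ by at least $\delta(J'_{ab},J_{ab})$. These $\binom m2$ quantities therefore sum to at most $\ell(F_N)$. They have equal expectations, since the blocks $T_1,\dots,T_m$ are exchangeable given $R_{>j}$. Hence the expectation of~\eqref{eq:term} is at most $\ell(F_N)/\binom m2\leq\ell(F_N)\,4^j/(2w^2)$. Altogether,
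\[
\E\,\delta(Z_\Omega,F_{N\setminus\Omega})\leq\frac{\ell(F_N)}{2w^2}\sum_{j=1}^h2^{h-j}4^j\leq\frac{\ell(F_N)\,4^h}{w^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:round}
Let $(F_U)$ be a system on $N$, let $0<\varepsilon<1$, and put $\lambda=2/(1-\varepsilon)$. Suppose $\Omega\subseteq N$ satisfies $|\Omega|\geq4$ and $\delta(Z_\Omega,F_{N\setminus\Omega})\leq\varepsilon|\Omega|/2$. Then some non-empty $U\subseteq\Omega$ has
\[
\ell(F_U)\geq|U|\,(\log_\lambda|\Omega|-5).
\]
\end{lemma}

\begin{proof}
Write $Z=Z_\Omega$. For $U\subseteq\Omega$, let $\zeta(U)=\delta(Z\cap F_U,F_{N\setminus\Omega})$, which is at most $\varepsilon|\Omega|/2$. Choose $\Omega_0\subseteq\Omega$, possibly empty, maximal subject to $\zeta(\Omega_0)\geq\varepsilon|\Omega_0|$. Then $\Omega_1=\Omega\setminus\Omega_0$ has size $M\geq|\Omega|/2$. For $U\subseteq\Omega_1$, put
\[
\zeta'(U)=\delta\bigl(Z\cap F_U,\ F_{N\setminus\Omega}+(Z\cap F_{\Omega_0})\bigr).
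\]
This function is nondecreasing. By maximality, $\zeta'(U)\leq\zeta(\Omega_0\cup U)-\zeta(\Omega_0)\leq\varepsilon|U|$.

Call $U\subseteq\Omega_1$ \tit{bad} if $|U|\geq3$ and $\pi(F_U)=\pi(F_U^+)$. In that case $F_U=F_U^++(Z\cap F_U)$. By~\eqref{eq:system}, $Z\cap F_U$ is then not contained in $F_U^++F_{N\setminus U}$. The latter group contains $F_{N\setminus\Omega}$, $F_{\Omega_0}$ and every $F_{U-x}$ with $x\in U$. So $\zeta'(U)\geq\zeta'(U-x)+1$ for all $x\in U$. Consequently, a chain of subsets of a $k$-element subset of $\Omega_1$ has at most $\varepsilon k$ bad members.

Let $U\subseteq\Omega_1$ be non-empty. Since $\pi(F_U^+)$ is supported on $U$ and $\ell$ takes integer values, some $x\in U$ has
\[
\ell(\pi_x(F_U^+))\geq\bigl\lceil\ell(\pi(F_U^+))/|U|\bigr\rceil.
\]
The subgroup $\pi(F_{U-x})$ of $\pi(F_U^+)$ vanishes in coordinate $x$. Starting from $\Omega_1$ and repeatedly deleting such an element, we obtain a chain $U_1\subset\dots\subset U_M=\Omega_1$ with $|U_j|=j$. The numbers $b_j=\ell(\pi(F_{U_j}))$ and $b_j^+=\ell(\pi(F_{U_j}^+))$ satisfy
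\[
b_{j-1}\leq b_j^+-\lceil b_j^+/j\rceil,\qquad b_j\geq b_j^+.
\]
For $j\geq3$ we have $b_j\geq b_j^++1$ unless $U_j$ is bad.

Let $d$ be an integer, and suppose $b_{j-1}>d(j-1)$ for some $j\geq2$. The first inequality gives $b_j^+>dj$, and then $b_j^+\geq b_{j-1}+d+1$. In particular $b_j>dj$, so this step can be repeated. Thus if $k\geq2$, $b_k>dk$ and $\lambda k\leq k'\leq M$, then
\[
b_{k'}>dk+(d+2)(k'-k)-\varepsilon k'=(d+1)k'+(1-\varepsilon)k'-2k\geq(d+1)k'.
\]

Put $k_0=2$ and $k_{i+1}=\lceil\lambda k_i\rceil$, so that $k_i+1\leq3\lambda^i$. Since $b_2>-2$, induction gives $b_{k_i}>(i-1)k_i$ whenever $k_i\leq M$. The largest such $i$ satisfies $3\lambda^{i+1}>M\geq|\Omega|/2$, so $i-1>\log_\lambda|\Omega|-5$. Take $U=U_{k_i}$.
\end{proof}

\begin{lemma}\label{lemma:system}
Every system on a set $N$ of size $n$ has $\ell(F_N)\geq n\log_2n-O(n\log\log n)$.
\end{lemma}

\begin{proof}
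Put $l=\log_2n$ and $c=\ell(F_N)/n+2$. We may assume that $n$ is large and $\ell(F_N)\leq nl$, so that $c\leq2l$. Choose $N_0\subseteq N$, possibly empty, maximal subject to $\ell(F_{N_0})\geq c|N_0|$. Then $N'=N\setminus N_0$ has size $m\geq2n/c\geq n/l$.

For $U\subseteq N'$, let $F'_U$ be the image of $F_U$ in $F_N/F_{N_0}$. These groups form a system on $N'$, because $F_{N'\setminus U}+F_{N_0}\leq F_{N\setminus U}$. By maximality,
\begin{equation}\label{eq:sparse}
\ell(F'_U)\leq\ell(F_{N_0\cup U})-\ell(F_{N_0})\leq c|U|\qquad\text{for all }U\subseteq N'.
\end{equation}

Choose $h$ with $m/(2l^5)<2^h\leq m/l^5$, and a multiple $w$ of $2^h$ with $m/(4l)\leq w\leq m/(2l)$. Then $2^h+hw\leq m$. Applied to the system $(F'_U)$, Lemma~\ref{lemma:local} gives a set $\Omega$ of size $2^h$ with
\[
\delta(Z_\Omega,F'_{N'\setminus\Omega})\leq\frac{cm|\Omega|^2}{w^2}\leq\frac{32|\Omega|}{l^2}\leq\frac{|\Omega|}{2l}.
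\]
Now apply Lemma~\ref{lemma:round} with $\varepsilon=1/l$, and compare with~\eqref{eq:sparse}. We obtain
\[
c\geq\frac{\log_2|\Omega|}{1+O(1/l)}-5=l-O(\log l).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(3)]
Let $Q$ be the deck group of a finite abelian special cover. For $U\subseteq[n]$, let $Q_U$ and $Q_U^+$ be the images in $Q$ of $P_A$ and $P_A^+$, where $A$ is an ordering of $U$. They do not depend on the ordering, since reordering conjugates both subgroups. Placing $x$ last shows that $Q_{U-x}\leq Q_U^+$ for every $x\in U$. By Lemma~\ref{lemma:orbits}(1),
\[
[\,Q_U+Q_{[n]\setminus U}:Q_U^++Q_{[n]\setminus U}\,]=2\qquad\text{for }|U|\geq3.
\]
This index is unchanged when every group is replaced by its $2$-primary part. So the $2$-primary parts of the $Q_U$ form a system on $[n]$. By Lemmas~\ref{lemma:orbits}(2) and~\ref{lemma:system},
\[
\log_2|Q|\geq\log_2n!+\log_2|Q_{[n]}|\geq2n\log_2n-O(n\log\log n).\qedhere
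\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kneser}]
The upper bound $n\lceil\log_2(n/2)\rceil+1$ is~\cite[Theorem~2.5]{GGV18}. For the lower bound, represent each vertex of $KG(n)$ by its part not containing $n$. A proper colouring with $\chi$ colours then colours the non-empty subsets of $[n-1]$ so that distinct nested or disjoint sets get different colours. Let $F_U\leq(\Z/2\Z)^\chi$ be spanned by the basis vectors of the colours of the non-empty subsets of $U$. The colour of $U$ occurs in neither $F_U^+$ nor $F_{[n-1]\setminus U}$, so $(F_U)$ is a system. Lemma~\ref{lemma:system} gives $\chi\geq n\log_2n-O(n\log\log n)$.
\end{proof}

\end{document}
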